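# Self-similar vortex filaments: the full connection formula and the Cauchy problem for logarithmic spirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-similar solution of the vortex filament equation starts from two logarithmic spirals with a common vertex. Gamayun and Lisovyy related the asymptotics of curvature and torsion at the two ends of a generic such filament. We solve the connection problem for the filament itself, including the relative position of the spirals, with no genericity assumption. We deduce that every pair of distinct spirals with the same axis and winding rate is the initial curve of exactly one self-similar solution, and we prove the Gamayun–Lisovyy conjecture on symmetric solutions. We also prove a general uniqueness theorem for weak solutions with integrable curvature. It shows that the spirals have no other evolution in that class.

## 1. Introduction

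### 1.1. Setting

The vortex filament equation is
$$\gamma_t=\gamma_x\wedge\gamma_{xx},\qquad |\gamma_x|=1. \tag{1}$$
Fix $a\ge0$ and put $\mathbf a=ae_3$. Let $R_n(\vartheta)$ be the rotation by $\vartheta$ about a unit vector $n$, and let $R=R_{e_3}$. The self-similar solutions are
$$\gamma(x,t)=\sqrt t\,R(\tfrac a2\ln t)\,G(x/\sqrt t), \tag{2}$$
where the *profile* $G(s)$ satisfies $G+\mathbf a\wedge G-sG'=2G'\wedge G''$ and $|G'|=1$. For $T=G'$ and $V=G'\wedge G''$ this is equivalent to the system
$$T'=V\wedge T,\qquad V'=\tfrac s2\,T\wedge V+\tfrac12\,\mathbf a\wedge T \tag{3}$$
on $TS^2=\{(T,V):|T|=1,\ V\cdot T=0\}$, with $G=(I+\mathbf a\wedge)^{-1}(sT+2V)$. The quantity $\varepsilon=|V|^2+\mathbf a\cdot T$ is conserved. Hence solutions are global, the curvature $|V|$ is bounded, and profiles are parametrized by $(T(0),V(0))\in TS^2$.

The next statement is essentially due to Gutiérrez and Vega [GV]. We prove it in §2 because we need the degenerate cases and the smooth dependence.

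**Proposition 1.** *For every profile there are unique $(B^\pm,W^\pm)\in TS^2$ such that, as $s\to\pm\infty$,*
$$\begin{aligned}T&=R(a\ln|s|)B^\pm-2V/s+O(s^{-2}),\\ V&=\pm R(a\ln|s|)\,R_{B^\pm}(\Omega_\pm)W^\pm+O(|s|^{-1}),\end{aligned} \tag{4}$$
*where*
$$\Omega_\pm=\frac{s^2}4+\big(|W^\pm|^2-2m_\pm\big)\ln\frac{|s|}{\sqrt2},\qquad m_\pm=\mathbf a\cdot B^\pm .$$
*Each of the two maps $(T(0),V(0))\mapsto(B^\pm,W^\pm)$ is a diffeomorphism of $TS^2$.*

In particular $\varepsilon=|W^\pm|^2+m_\pm$. The solution (2) extends continuously to $t=0$, where it equals the double logarithmic spiral
$$\gamma_*(x)=x\,R(a\ln|x|)(I+\mathbf a\wedge)^{-1}B^\pm\qquad(\pm x>0). \tag{5}$$
For $a=0$ this curve is a corner.

### 1.2. Previous results

* For $a=0$, Gutiérrez, Rivas and Vega [GRV] showed that every corner with $B^+\ne-B^-$ comes from exactly one profile, and that $B^+\cdot B^-=2e^{-\pi\varepsilon}-1$.
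* For $a>0$, Gutiérrez and Vega [GV] found the form of the asymptotics and constructed profiles with prescribed data at one end. They studied stability in [GV2].
* Gamayun and Lisovyy [GL, Theorem B] gave connection formulas for the curvature and torsion. They used the asymptotics of Painlevé IV transcendents with generic monodromy, due to Kitaev [Ki] and Kapaev [Ka]. These formulas do not contain the azimuths of $B^\pm$. So they neither determine the initial curve (5) nor say which initial curves occur. The asymptotics of the symmetric profiles were left as [GL, Conjecture 3.3].
* For curves with corners, Banica and Vega proved uniqueness among solutions whose Hasimoto transform has a prescribed form [BV1, BV2]. For periodic tangents, uniqueness is known when $\gamma_x\in L^\infty_tH^2_x$. Jerrard and Smets [JS] survey these results, prove a weak–strong estimate, and record that uniqueness in the energy class $\gamma_x\in L_t^\infty H^1_x$ is unknown.

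I know of no later result that settles any of the questions answered below.

### 1.3. Notation

For $v\in\mathbb C^3$ let $\hat v=-\frac i2\sum v_j\sigma_j$, where $\sigma_j$ are the Pauli matrices. Then $[\hat u,\hat v]=\widehat{u\wedge v}$. The group $SU(2)$ acts on $\mathbb R^3$ by $\widehat{g\cdot v}=g\hat vg^{-1}$, and $e^{\vartheta\hat n}$ acts as $R_n(\vartheta)$.

For $0\neq\psi\in\mathbb C^2$ put $[\psi]=(\psi^*\sigma_j\psi/|\psi|^2)_j\in S^2$. This point has stereographic coordinate $\psi_2/\psi_1$, and $[g\psi]=g\cdot[\psi]$.

Given $(B,W)\in TS^2$, choose a unit vector $u\in\mathbb C^2$ with $[u]=B$. Define $g_u\in SU(2)$ and $w\in\mathbb C$ by
$$g_u=\begin{pmatrix}u_1&-\bar u_2\\u_2&\bar u_1\end{pmatrix},\qquad W=g_u\cdot(\operatorname{Re}w,\operatorname{Im}w,0).$$
If $B$ has spherical angles $(\theta,\phi)$, the *standard choice* is $u=(e^{-i\phi/2}\cos\frac\theta2,\ e^{i\phi/2}\sin\frac\theta2)$. It gives $W=\operatorname{Re}w\;e_\theta+\operatorname{Im}w\;e_\phi$.

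Put $m=\mathbf a\cdot B$, $p=a|u_1|^2=\frac{a+m}2$ and $q=a|u_2|^2=\frac{a-m}2$, and define
$$\alpha=\frac{\Gamma(1-ia)}{\Gamma(1-ip)}\,u_1,\qquad \beta=\frac{\Gamma(1+ia)}{\Gamma(1+iq)}\,u_2,\qquad \Lambda(w)=\frac{\sqrt\pi\,e^{3\pi i/4+\pi|w|^2/4}}{\Gamma(1-i|w|^2/2)}\,w .$$
From $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ we obtain
$$|\alpha|^2=\frac{\sinh\pi p}{\sinh\pi a},\qquad|\beta|^2=\frac{\sinh\pi q}{\sinh\pi a},\qquad|\Lambda(w)|^2=e^{\pi|w|^2}-1, \tag{6}$$
where the quotients are read as limits if $a=0$. It follows that $\Lambda$ is a diffeomorphism of $\mathbb C$, and that
$$e^{\mp\pi a/2}|\alpha|^2+e^{\pm\pi a/2}|\beta|^2=e^{\mp\pi m/2}. \tag{7}$$
Subscripts $\pm$ refer to the data $(B^\pm,W^\pm)$.

### 1.4. New results

**Theorem 2 (full connection formula).** *For every $a\ge0$ and every profile, the number $\Delta=\bar\alpha_+\alpha_-+\bar\beta_+\beta_-$ is nonzero, and*
$$\boxed{\ \Lambda(w_\pm)=\frac{e^{-\pi a/2}\alpha_\pm\beta_\mp-e^{\pi a/2}\beta_\pm\alpha_\mp}{\bar\alpha_\pm\alpha_\mp+\bar\beta_\pm\beta_\mp}\ } \tag{8}$$
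$$\varepsilon=\frac{m_++m_-}2-\frac2\pi\ln|\Delta| . \tag{9}$$
*The map $(T(0),V(0))\mapsto(B^+,B^-)$ is a diffeomorphism from $TS^2$ onto $\{(B^+,B^-)\in S^2\times S^2:B^+\ne-B^-\}$.*

Formula (8) expresses all asymptotic data through the initial curve. It also determines $(B^-,W^-)$ from $(B^+,W^+)$; see (18). Eliminating the azimuths gives back the formulas of [GL], as we show in §5. For two spirals in the plane $e_3^\perp$, formula (9) reads
$$e^{-\pi\varepsilon/2}=\frac{\big|\cos\frac{\phi_+-\phi_-}2\big|}{\cosh(\pi a/2)} .$$

The next statement uses the parameters $\omega_\pm=m_\pm/2-\varepsilon/6$ and $\rho_\pm$ of [GL]. The latter are recalled in (19).

**Corollary 3.** *Conjecture 3.3 of [GL] holds. That is, for $a>0$:*

1. *If $V(0)=0$ and $|\varepsilon|<a$, then $\omega_\pm=\frac\varepsilon{12}-\frac1{2\pi}\ln\big(2\cosh\frac{\pi a}2-e^{\pi\varepsilon/2}\big)$ and $\operatorname{Re}\rho_\pm=\pi$.*
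2. *If $T(0)=e_3$ and $V(0)\ne0$, then $\omega_\pm=\frac\varepsilon{12}-\frac1{2\pi}\ln\big(e^{\pi\varepsilon/2}-2\sinh\frac{\pi a}2\big)$ and $\operatorname{Re}\rho_\pm=\pi$.*
3. *If $T(0)=-e_3$ and $V(0)\ne0$, then $\omega_\pm=\frac\varepsilon{12}-\frac1{2\pi}\ln\big(e^{\pi\varepsilon/2}+2\sinh\frac{\pi a}2\big)$ and $\operatorname{Re}\rho_\pm=0$.*

We now drop self-similarity. Call a continuous map $\gamma:\mathbb R\times[0,t_0]\to\mathbb R^3$, with $t_0>0$, an *admissible solution* if:

* **(A1)** for almost every $t$, $\gamma_x(\cdot,t)$ is a uniformly continuous map $\mathbb R\to S^2$;
* **(A2)** the distribution $\gamma_{xx}$ is a function, and $\sup_y\int_0^{t_0}\!\int_y^{y+1}|\gamma_{xx}|\,dx\,dt<\infty$;
* **(A3)** $\gamma_t=\gamma_x\wedge\gamma_{xx}$ in the sense of distributions.

For arclength-parametrized curves, (A1) and (A2) hold whenever $\gamma_{xx}\in L^1_tL^r_x$ for some $1\le r\le\infty$, either on the line or in the periodic setting. No regularity is required at $t=0$. The solutions (2) are admissible, since they satisfy $|\gamma_{xx}|\le C/\sqrt t$.

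**Theorem 4 (uniqueness).** *Two admissible solutions that agree at $t=0$ are equal. No admissible solution satisfies $\gamma(-x,0)=\gamma(x,0)$ for all $x$.*

By [JS, Lemma 1], every weak solution of $T_t=(T\wedge T_x)_x$ in $L^\infty_tH^1(\mathbb T;S^2)$ is the tangent of a solution of (1). Theorem 4 therefore also gives uniqueness in the energy class. Some condition like (A2) is needed, because a corner at rest solves (1) at every $x\neq0$. See [GV] for non-uniqueness in a wider class.

**Theorem 5 (Cauchy problem for spirals).** *Let $a\geq0$ and $B^\pm\in S^2$, and define $\gamma_*$ by (5).*

1. *An admissible solution with initial curve $\gamma_*$ exists if and only if $B^+\ne-B^-$, that is, if and only if the two arms are distinct. It is then unique, and it is the solution (2) whose profile $G$ is given by Theorem 2.*
2. *Let $\gamma$ be admissible with $|\gamma_{xx}|\le C/\sqrt t$ for some $C$, and suppose $\gamma(x,0)=\gamma_*(x)+o(|x|)$ as $x\to0$. Then $B^+\neq-B^-$, and as $t\to0$*
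$$t^{-1/2}R(-\tfrac a2\ln t)\,\gamma(s\sqrt t,t)\to G(s)\quad\text{in }C^1_{\rm loc}(\mathbb R).$$
3. *The same conclusions hold with $t\to\infty$ if $\gamma$ exists and obeys this bound for all $t>0$, and $\gamma(x,0)=\gamma_*(x)+o(|x|)$ as $|x|\to\infty$.*

No smallness is assumed in parts 2 and 3. Since $-\gamma(x,-t)$ solves (1) whenever $\gamma$ does, the theorem also describes the formation of singularities. In particular, every self-similar collapse has exactly one admissible continuation.

**Methods.** Theorem 2 follows the isomonodromy strategy [FIKN, Ki, Ka], but we use only real values of the spectral parameter. The linear system is then unitary, and Duhamel's formula bounds every error. No Painlevé asymptotics are quoted.

Theorem 4 uses Takhtajan's Lax pair [Ta] and Sym's formula [Sy]. Weyl solutions and Green's functions were used to prove uniqueness for KdV in [LY, CKV]. Our final step is modelled on the Phragmén–Lindelöf proof of the Borg–Marchenko theorem [Be].

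## 2. Proof of Proposition 1

System (3) is invariant under rotations about $e_3$ and under the reflection
$$(T,V)(s)\mapsto(T(-s),-V(-s)). \tag{10}$$
The reflection interchanges the two ends in (4), so we consider only $s\ge1$.

Choose $F(s)\in SU(2)$ with $F'=\hat VF$ and $F\cdot e_3=T$. Put $v=F^{-1}\cdot V\in e_3^\perp$ and $b=F^{-1}\cdot\mathbf a=b^\perp+b_3e_3$. Then
$$F'=F\hat v,\qquad v'=\tfrac s2\,e_3\wedge(v-b^\perp/s),\qquad b'=b\wedge v .$$
Define
$$y=v-b^\perp/s,\qquad \xi=\tfrac2s\,e_3\wedge y,\qquad H=Fe^{\hat\xi},\qquad \mu=\mathbf a\cdot(H\cdot e_3).$$
For each $s$, the map $(F,v)\mapsto(H,y)$ is a diffeomorphism of $SU(2)\times e_3^\perp$.

Differentiation gives $y'=(\frac s2-\frac{b_3}s)\,e_3\wedge y+O(s^{-2})$, and hence $\xi'=-y+O(s^{-2})$. The vector corresponding to $H^{-1}H'$ is
$$v-\xi\wedge v+\xi'-\tfrac12\xi\wedge\xi'+O(s^{-2})=\frac{b^\perp+|y|^2e_3}s+O(s^{-2}).$$
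Since $b=H^{-1}\cdot\mathbf a+O(1/s)$, we obtain
$$\begin{aligned}H'&=\frac{\hat{\mathbf a}H}s+\frac{|y|^2-\mu}s\,H\hat e_3+O(s^{-2}),\\ y'&=\Big(\frac s2-\frac\mu s\Big)e_3\wedge y+O(s^{-2}).\end{aligned} \tag{11}$$
Each remainder is $s^{-2}$ times a smooth function of $(1/s,H,y)\in[0,1]\times SU(2)\times e_3^\perp$. In particular $\mu'$ and $(|y|^2)'$ are $O(s^{-2})$.

With $L=\ln(s/\sqrt2)$, put
$$H_0=e^{-\hat{\mathbf a}\ln s}\,H\,e^{-(|y|^2-\mu)L\hat e_3},\qquad y_0=R(\mu L-s^2/4)\,y .$$
This change of variables preserves $\mu$ and $|y|$, so it is again a diffeomorphism. By (11), the pair $(H_0,y_0)$ solves an equation whose vector field has $C^k$ norm $O(s^{-2}(1+\ln s)^{k+1})$ on compact sets, for every $k$.

In the time variable $-s^{-1/2}\in[-1,0)$, this field and all its space derivatives extend continuously by zero to time $0$. Solutions stay bounded because $\varepsilon$ is conserved. Hence the flow from $s=1$ to $s=\infty$ is a diffeomorphism.

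All these maps commute with the circle action $(F,v)\mapsto(Fe^{\vartheta\hat e_3},R(-\vartheta)v)$, whose quotient is $TS^2$. Therefore
$$(B^+,W^+)=\lim_{s\to\infty}(H_0\cdot e_3,\ H_0\cdot y_0)$$
defines a diffeomorphism of $TS^2$.

Both $\mu$ and $|y|^2$ converge at the rate $O(1/s)$, so we may replace them in (11) by their limits $m_+$ and $|W^+|^2$. Integrating then gives the formula for $V$ in (4), together with $T=R(a\ln s)B^+ +O(1/s)$.

Finally, (3) implies
$$\big(R(-a\ln s)(T+2V/s)\big)'=-2s^{-2}(I+\mathbf a\wedge)R(-a\ln s)V .$$
Insert the formula for $V$. Since $W^+\perp B^+$, its leading term oscillates, and integration by parts shows that the integral over $(s,\infty)$ is $O(s^{-2})$. This proves (4), which clearly determines $(B^+,W^+)$. ∎

## 3. Three lemmas on unitary systems

For real $A(\lambda)$, the propagator $\Pi$ of $\psi'=\hat A\psi$ lies in $SU(2)$, and it acts on $\mathbb R^3$ as the propagator of $N'=A\wedge N$. By Duhamel's formula, changing $A$ changes $\Pi$ by at most the $L^1$ norm of the change.

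**Lemma 6 (adiabatic estimate).** *Let $T$ be a fixed unit vector. Suppose $A=hT+b$ is $C^1$ on an interval, with $b\perp T$, $h\ne0$ and $|b|\le|h|$. Then the propagator across the interval satisfies*
$$\Big\|\Pi-\exp\Big(\hat T\!\int\Big(h+\frac{|b|^2}{2h}\Big)\Big)\Big\|\le C\Big(\sup\Big|\frac bh\Big|+\int\Big|\Big(\frac bh\Big)'\Big|+\int\frac{|b|^3}{h^2}\Big)$$
*with an absolute constant $C$.*

*Proof.* Substitute $\psi=e^{\hat\xi}\varphi$ with $\xi=T\wedge b/h$. We have $\xi\wedge hT=b$ and $\xi\wedge b=-|b|^2T/h$. The coefficient of the equation for $\varphi$ is
$$A-\xi\wedge A+\tfrac12\xi\wedge(\xi\wedge A)+O\big(|\xi|^3|A|+|\xi'|\big)=\Big(h+\frac{|b|^2}{2h}\Big)T+O\Big(\frac{|b|^3}{h^2}+|\xi'|\Big).$$
Apply Duhamel's formula. ∎

### The Kummer model

For $B\in S^2$ consider
$$P'=(\hat B-\hat{\mathbf a}/z)P,\qquad z>0. \tag{12}$$
By Lemma 6 there is a unique $SU(2)$-valued solution with
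$$P_B(z)=e^{(z-m\ln z)\hat B}+O(1/z)\qquad(z\to\infty),$$
and the error is uniform in $B$. The function $e^{\hat{\mathbf a}\ln z}P_B(z)$ has bounded derivative, so it has a limit $K(B)\in SU(2)$ as $z\to0$. By uniqueness, $K(R(\vartheta)B)=e^{\vartheta\hat e_3}K(B)e^{-\vartheta\hat e_3}$.

**Lemma 7.** *If $B=[u]$ and $|u|=1$, then*
$$K(B)g_u=\begin{pmatrix}e^{-\pi q/2}\alpha&-e^{\pi p/2}\bar\beta\\ e^{\pi p/2}\beta&e^{-\pi q/2}\bar\alpha\end{pmatrix}.$$
*In particular $K$ is continuous.*

*Proof.* Both sides transform in the same way under rotations about $e_3$ and under a change of the phase of $u$. So we may take $u$ real. The vector
$$\psi=z^{ia/2}e^{-iz/2}\,g_u\,(u_1f_1,\,-u_2f_2)^{\mathsf T}$$
solves (12) provided
$$zf_1'=iq(f_2-f_1),\qquad zf_2'=izf_2+ip(f_1-f_2).$$
By the contiguous relations and Kummer's transformation, these equations are solved by
$$f_1={}_1F_1(iq;1+ia;iz),\qquad f_2={}_1F_1(1+iq;1+ia;iz)=e^{iz}\,{}_1F_1(ip;1+ia;-iz).$$

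As $z\to0$ we have $e^{\hat{\mathbf a}\ln z}\psi\to(1,0)^{\mathsf T}$. For real $r$ and $z\to+\infty$, [DLMF, 13.7.2] gives
$${}_1F_1(ir;1+ia;\pm iz)=\frac{\Gamma(1+ia)}{\Gamma(1+ia-ir)}\,e^{\mp\pi r/2}z^{-ir}+O(1/z).$$
Hence $\psi=P_B\,g_u\,(e^{-\pi q/2}\bar\alpha,\,-e^{\pi p/2}\beta)^{\mathsf T}$. Thus $K(B)g_u$ is the element of $SU(2)$ that sends this last vector to $(1,0)^{\mathsf T}$. By (7) it is the stated matrix. ∎

### The Landau–Zener model

For $(B,W)\in TS^2$ define
$$\ell(B,W)=\big[g_u\,(1,\Lambda(w))^{\mathsf T}\big].$$
This does not depend on the choice of $u$. The map $\ell$ is continuous and commutes with all rotations.

**Lemma 8.** *Fix $(T,V)\in TS^2$ and put $c=|V|$. The equation $N_\mu=(-2\mu T+2V)\wedge N$ has a solution with*
$$N=\begin{cases}T+O(1/\mu),&\mu\to+\infty,\\ R_T(-\chi(\mu))\,\ell(T,V)+O(1/|\mu|),&\mu\to-\infty,\end{cases}$$
*where $\chi(\mu)=\mu^2+c^2\ln(\sqrt2|\mu|)$. The errors are uniform for bounded $c$.*

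*Proof.* Lemma 6 gives a solution with these asymptotics and uniform errors, with some constant vector in place of $\ell$. To identify that vector, rotate so that $T=e_3$ and $V=ce_1$. Then $N=[\psi]$, where
$$\psi_1'=i\mu\psi_1-ic\psi_2,\qquad\psi_2'=-ic\psi_1-i\mu\psi_2 .$$
Let $\kappa=ic^2/2$ and $k=\sqrt2e^{-i\pi/4}$. The recurrence relations for parabolic cylinder functions show that
$$\psi_1=D_\kappa(k\mu),\qquad\psi_2=-\tfrac12kc\,D_{\kappa-1}(k\mu)$$
is a solution.

By [WW, §§16.5–16.52], $D_\kappa(z)\sim z^\kappa e^{-z^2/4}$ on the ray $\arg z=-\pi/4$. On the ray $\arg z=3\pi/4$,
$$D_\kappa(z)= z^\kappa e^{-z^2/4}\big(1+O(z^{-2})\big)-\frac{\sqrt{2\pi}\,e^{i\pi\kappa}}{\Gamma(-\kappa)}\,z^{-\kappa-1}e^{z^2/4}\big(1+O(z^{-2})\big).$$
Apply these formulas with the indices $\kappa$ and $\kappa-1$. We find that $\psi_2/\psi_1\to0$ as $\mu\to+\infty$, and that $\psi_2/\psi_1=\Lambda(c)e^{-i\chi(\mu)}+o(1)$ as $\mu\to-\infty$. ∎

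## 4. Proof of Theorem 2

### Step 1. A conserved vector

For $\lambda>0$ put
$$A(\lambda,s)=(s-2\lambda)T(s)+2V(s)-\mathbf a/\lambda .$$
System (3) gives $A_s-T+\lambda A\wedge T=0$. This is the compatibility condition for
$$\Psi_\lambda=\hat A\Psi,\qquad\Psi_s=\lambda\hat T\Psi. \tag{13}$$

For each $s$, let $\Psi(\cdot,s)\in SU(2)$ solve the first equation, with $e^{\hat{\mathbf a}\ln\lambda}\Psi\to I$ as $\lambda\to0$. This solution exists and is unique, because $e^{\hat{\mathbf a}\ln\lambda}\Psi$ satisfies an equation with bounded coefficients near $0$.

It also solves the second equation. Indeed, let $S(\lambda)$ be the propagator of the second equation from $s_1$ to $s_2$. By compatibility, $S(\lambda)\Psi(\lambda,s_1)$ solves the first equation at $s_2$. It has the required normalization because $S(\lambda)=I+O(\lambda)$ and all factors are unitary.

By Lemma 6, the limit $n=\lim_{\lambda\to\infty}\Psi(\lambda,s)^{-1}\cdot T(s)$ exists. It does not depend on $s$, since
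$$\partial_s\big(\Psi^{-1}\cdot(T-V/\lambda)\big)=-\lambda^{-1}\,\Psi^{-1}\cdot V' .$$
Thus $N=\Psi\cdot n$ satisfies $N_\lambda=A\wedge N$, and
$$\lim_{\lambda\to\infty}N=T(s),\qquad\lim_{\lambda\to0}R(a\ln\lambda)N=n .$$
We compute $n$ in the two limits $s\to\pm\infty$.

### Step 2. Estimates for large $|s|$

In Steps 2 and 3 we write $T=T(s)$, $V=V(s)$, $c=|V|$, $m=\mathbf a\cdot T$ and $\nu=|s|^{-1/2}$. Constants may depend on the profile, but not on $s$.

Let $d=s-2\lambda$ and
$$J=\{\lambda\ge\nu:\ |\lambda-s/2|\ge1/\nu\}.$$
We apply Lemma 6 with $h=d-m/\lambda$ and $b=2V-(\mathbf a-mT)/\lambda$.

On $J$ we have $|d|\ge2/\nu$, and also $|d|\ge|s|/2$ when $\lambda\le|s|/4$. Hence $h=d\,(1+O(\nu))$ and $b/h=O(\nu)$. The components of $b/h$ are rational functions of $\lambda$ of degree at most two, so their total variation on $J$ is also $O(\nu)$. Splitting the integrals at $\lambda=|s|/4$ gives
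$$\int_J\frac{|b|^3}{h^2}\le C\int_J\frac{1+\lambda^{-3}}{d^2}=O(\nu),$$
$$\int_J\Big|\frac{|b|^2}{2h}-\frac{2c^2}d\Big|\le C\int_J\frac{\lambda^{-1}+\lambda^{-2}}{|d|}=O(\nu).$$
Therefore, for $\lambda_1,\lambda_2$ in the same component of $J$,
$$N(\lambda_2)=R_T\big(\Theta(\lambda_2)-\Theta(\lambda_1)\big)N(\lambda_1)+O(\nu), \tag{14}$$
where
$$\Theta(\lambda)=s\lambda-\lambda^2-m\ln|s\lambda|-c^2\ln|1-2\lambda/s| .$$
In particular $N=T+O(\nu)$ on the unbounded component of $J$.

On $(0,\nu]$, the vector $A$ differs from $sT-\mathbf a/\lambda$ by a bounded term. So $P_{\pm T}(|s|\lambda)^{-1}\cdot N(\lambda)$, where $\pm$ is the sign of $s$, varies by $O(\nu)$ on this interval. Comparing its values at $\lambda\to0$ and at $\lambda=\nu$ gives
$$R(a\ln|s|)\,n=K(\pm T)\,P_{\pm T}(1/\nu)^{-1}\cdot N(\nu)+O(\nu). \tag{15}$$

### Step 3. The two limits

Let $s\to-\infty$. Then $J=[\nu,\infty)$, so $N(\nu)=T+O(\nu)$. The right side of (15) is therefore $K(-T)\cdot T+O(\nu)$. By (4) and the equivariance and continuity of $K$,
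$$n=K(-B^-)\cdot B^-. \tag{16}$$

Now let $s\to+\infty$, and put $\mu=\lambda-s/2$. On the gap $|\mu|\le1/\nu$, the vector $A$ differs from $-2\mu T+2V$ by $\mathbf a/\lambda$, whose $L^1$ norm there is $O(\nu)$. At the right end of the gap, $N=T+O(\nu)$. At the left end $\lambda_1=s/2-1/\nu$, Lemma 8 then gives
$$N(\lambda_1)=R_T(-\chi(1/\nu))\,\ell(T,V)+O(\nu).$$
Since $m=m_++O(1/s)$ and $c^2=|W^+|^2+O(1/s)$,
$$\Theta(\lambda_1)+\chi(1/\nu)=\frac{s^2}4+(c^2-2m)\ln\frac s{\sqrt2}+O(\nu)=\Omega_+(s)+o(1).$$
Also $\Theta(\nu)=1/\nu-m\ln(1/\nu)+o(1)$, which is the phase of $P_T(1/\nu)$. Combining these facts with (14) and (15), we get
$$R(a\ln s)\,n=K(T)\cdot\ell\big(T,R_T(-\Omega_+)V\big)+o(1).$$
By (4), the pair $\big(T,R_T(-\Omega_+)V\big)$ equals $R(a\ln s)(B^+,W^+)+o(1)$. Hence
$$n=K(B^+)\cdot\ell(B^+,W^+). \tag{17}$$

### Step 4. The formulas

Put $\zeta(B)=\beta/\alpha\in\mathbb C\cup\{\infty\}$. Replacing $B$ by $-B$ replaces $u$ by $(-\bar u_2,\bar u_1)$ and interchanges $p$ and $q$. Thus $\zeta(-B)=-1/\overline{\zeta(B)}$.

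By Lemma 7, the point $K(B)\cdot B$ has stereographic coordinate $e^{\pi a/2}\zeta(B)$. The point $K(-B)\cdot B$ is antipodal to $K(-B)\cdot(-B)$, so its coordinate is $e^{-\pi a/2}\zeta(B)$. Equating (16) and (17), and using Lemma 7 once more, we find
$$\zeta(B^-)=\frac{e^{\pi a/2}\beta_++\bar\alpha_+\Lambda(w_+)}{e^{-\pi a/2}\alpha_+-\bar\beta_+\Lambda(w_+)} . \tag{18}$$

The right side is a Möbius function of $\Lambda$, and it is nondegenerate by (7). It maps $\mathbb C$ onto the sphere with the point $-\bar\alpha_+/\bar\beta_+=\zeta(-B^+)$ removed. Hence $\Delta\ne0$. Solving (18) for $\Lambda$ gives (8) with the upper signs, and the reflection (10) gives it with the lower signs.

Add the squared moduli of the numerator and the denominator in (8). The cross terms cancel, so by (6)
$$e^{\pi|w_+|^2}|\Delta|^2=\big(e^{-\pi a/2}|\alpha_+|^2+e^{\pi a/2}|\beta_+|^2\big)\big(e^{\pi a/2}|\alpha_-|^2+e^{-\pi a/2}|\beta_-|^2\big).$$
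By (7) the right side equals $e^{\pi(m_--m_+)/2}$. Since $\varepsilon=|w_+|^2+m_+$, this proves (9).

### Step 5. Bijectivity

The function $\zeta(B)$ is the stereographic coordinate $u_2/u_1$ times a smooth nonvanishing function of $B\cdot e_3\in[-1,1]$. By (6), $|\zeta|$ has positive derivative in $\theta\in(0,\pi)$. So $\zeta$ is a diffeomorphism of $S^2$ onto the Riemann sphere.

Since $\Lambda$ is a diffeomorphism of $\mathbb C$, formula (18) shows that $(B^+,W^+)\mapsto(B^+,B^-)$ is a bijection onto $\{B^+\neq-B^-\}$, with inverse given by (8). Both maps are smooth, because $u$ can be chosen locally as a smooth function of $B$. Proposition 1 completes the proof. ∎

## 5. The formulas of Gamayun and Lisovyy, and their conjecture

Let $a>0$ and use the standard choice of $u$. From (4) and $|V|^2=\varepsilon-\mathbf a\cdot T$, the squared curvature is
$$|V|^2=|w_\pm|^2-\frac{2a\sin\theta_\pm}{|s|}\operatorname{Re}\big(w_\pm e^{i\Omega_\pm}\big)+O(s^{-2}).$$
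So the parameters in [GL, Theorem B] are $\omega_\pm=m_\pm/2-\varepsilon/6$ and $\delta_\pm=\arg w_\pm$. By (6), the definition of $\rho_\pm$ given there reads
$$e^{i\rho_\pm}=2\sinh(\pi a)\,e^{-\pi m_\pm/2}\,\bar\alpha_\pm\bar\beta_\pm\,\Lambda(w_\pm). \tag{19}$$

Put $X=\bar\alpha_+\alpha_-$ and $Y=\bar\beta_+\beta_-$. Inserting (8) into (19) gives
$$e^{\pi m_+}(1-e^{i\rho_+})=\overline{e^{\pi m_-}(1-e^{i\rho_-})}=Z,\qquad Z=\frac{e^{\pi a}X+e^{-\pi a}Y}{X+Y}.$$
By (6), $|X|^2-|Y|^2=\sinh\frac{\pi(m_++m_-)}2\big/\sinh\pi a$. Together with (9), this yields
$$2\operatorname{Re}Z=2\cosh\pi a+e^{\pi\varepsilon}\big(1-e^{-\pi(m_++m_-)}\big).$$
Since $e^{\pi m_\pm}=e^{2\pi\omega_\pm+\pi\varepsilon/3}$, the last two displays give the connection formulas of [GL].

**Proof of Corollary 3.** In case 1 the profile is fixed by the reflection (10). So we may take $u^-=u^+$ and $w_-=w_+$, and drop the subscripts. By (6) and (8),
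$$|\Delta|=|\alpha|^2+|\beta|^2=\frac{\cosh(\pi m/2)}{\cosh(\pi a/2)},\qquad\Lambda(w)=-\frac{2\sinh(\pi a/2)}{|\alpha|^2+|\beta|^2}\,\alpha\beta .$$
Then (9) gives $e^{\pi\varepsilon/2-\pi m}=2\cosh\frac{\pi a}2-e^{\pi\varepsilon/2}$.

In cases 2 and 3 the profile is fixed by (10) followed by $R(\pi)$. So we may take $u^-=(-iu_1^+,iu_2^+)$ and $w_-=w_+$. Writing $\alpha,\beta$ for $\alpha_+,\beta_+$, we get
$$i\Delta=|\alpha|^2-|\beta|^2=\frac{\sinh(\pi m/2)}{\sinh(\pi a/2)},\qquad\Lambda(w)=-\frac{2\cosh(\pi a/2)}{|\alpha|^2-|\beta|^2}\,\alpha\beta .$$
Since $\Delta\neq0$, the continuous function $m$ of $V(0)\in e_3^\perp$ never vanishes. At $V(0)=0$ the tangent is constant, so $m=\pm a$ when $T(0)=\pm e_3$. Hence $m>0$ throughout case 2 and $m<0$ throughout case 3. For $T(0)=\pm e_3$, formula (9) now gives
$$e^{\pi\varepsilon/2-\pi m}=e^{\pi\varepsilon/2}\mp2\sinh\tfrac{\pi a}2 .$$

In all three cases the formula for $\omega_\pm$ follows from $e^{\pi\varepsilon/2-\pi m}=e^{-2\pi(\omega-\varepsilon/12)}$.

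If $\alpha\beta$ were zero, we would have $w=0$ and $B^+=\pm e_3$. By Proposition 1 the profile would then be the axis, which the hypotheses exclude. So (19) shows that $e^{i\rho_\pm}$ is negative in cases 1 and 2, and positive in case 3. ∎

## 6. Proof of Theorem 4

This section is independent of §§2–5. Let $\gamma$ be admissible. By continuity, $\gamma(\cdot,t)$ is 1-Lipschitz for every $t\in[0,t_0]$. For $\lambda=\xi+i\eta\in\mathbb C$ put
$$T=\gamma_x,\qquad V=T\wedge T_x,\qquad Q=\lambda V-\lambda^2T .$$
For every $t$, including $t=0$, we can consider the equation
$$\psi_x=\lambda\hat T(x,t)\psi. \tag{L$_t$}$$

For almost every $x$ we have $V(x,\cdot)\in L^1(0,t_0)$. For such $x$, define $Y(x,t;\lambda)\in SL_2(\mathbb C)$ by $Y_t=\hat QY$ and $Y(x,0)=I$. It is entire in $\lambda$. Nonzero solutions of $\psi_t=\hat Q\psi$ satisfy
$$\partial_t\ln|\psi|^2=(\eta V-2\xi\eta T)\cdot[\psi]. \tag{20}$$
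Consequently
$$\ln\|Y(x,t)^{\pm1}\|\le\tfrac12|\eta|\,\|V(x,\cdot)\|_{L^1}+|\xi\eta|\,t_0 . \tag{21}$$

**Lemma 9 (transport of solutions).** *There is a set $\mathcal G\subset\mathbb R$ of full measure, independent of $\lambda$, with the following property. For every $t$, the rule*
$$\psi(x,t)=Y(x,t)\varphi(x)\qquad(x\in\mathcal G)$$
*defines a linear bijection from solutions $\varphi$ of $(\mathrm L_0)$ to solutions $\psi(\cdot,t)$ of $(\mathrm L_t)$. The solution $\psi(\cdot,t)$ is bounded at $+\infty$ if and only if $\varphi$ is, and likewise at $-\infty$.*

*Proof.* Let a superscript $\delta$ denote mollification in $x$. By (A3) and the continuity of $\gamma$, the function $T^\delta$ is absolutely continuous in $t\in[0,t_0]$, with $T^\delta_t=V^\delta_x$. Therefore
$$\mathcal F_\delta:=\lambda T^\delta_t-Q^\delta_x+\lambda T^\delta\wedge Q^\delta=\lambda^2\big(T^\delta_x+T^\delta\wedge V^\delta\big).$$
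By (A2), this converges in $L^1_{\rm loc}(\mathbb R\times[0,t_0])$ to $\lambda^2(T_x+T\wedge V)$. The limit vanishes because $|T|=1$ almost everywhere.

Choose a sequence $\delta\to0$ and a set $\mathcal G$ of full measure such that $(T^\delta,V^\delta)(x,\cdot)\to(T,V)(x,\cdot)$ in $L^1(0,t_0)$ for every $x\in\mathcal G$.

Let $\Pi_\delta(x,y;t)$ be the propagator of $\psi_x=\lambda\hat T^\delta\psi$ from $y$ to $x$. Its norm is at most $e^{|\lambda||x-y|/2}$. For every $t$ it converges to the propagator $\Pi$ of $(\mathrm L_t)$. Duhamel's formula and an integration by parts give
$$\partial_t\Pi_\delta(x,y)=\hat Q^\delta(x)\Pi_\delta(x,y)-\Pi_\delta(x,y)\hat Q^\delta(y)+\int_y^x\Pi_\delta(x,z)\,\hat{\mathcal F}_\delta(z)\,\Pi_\delta(z,y)\,dz .$$
Integrate in $t$ and let $\delta\to0$. For $x,y\in\mathcal G$ we obtain $\partial_t\Pi=\hat Q(x)\Pi-\Pi\hat Q(y)$ in integrated form. Hence
$$\Pi(x,y;t)\,Y(y,t)=Y(x,t)\,\Pi(x,y;0),$$
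which proves the first claim.

By (A2) and (21), every unit interval contains a point $y\in\mathcal G$ with $\|Y(y,t)^{\pm1}\|\le C_\lambda$, where $C_\lambda$ does not depend on the interval. On a unit interval, the norm of a solution of $(\mathrm L_0)$ or $(\mathrm L_t)$ changes by at most a factor $e^{|\lambda|/2}$. So $|\psi(x,t)|$ and $|\varphi(x)|$ are comparable, uniformly in $x$. ∎

**Lemma 10 (Weyl solutions).** *Let $T:\mathbb R\to S^2$ be uniformly continuous, and let $\tau,\kappa\in(0,1]$. For all sufficiently large $\lambda$ in the sector $\Sigma_\tau=\{\eta\ge\tau|\lambda|\}$, and for each choice of sign, the equation $\psi'=\lambda\hat T\psi$ has a nonzero solution bounded at $\pm\infty$. Every such solution satisfies*
$$\big|[\psi(x)]\pm T(x)\big|\le\kappa\qquad\text{for all }x\in\mathbb R .$$

*Proof.* We treat $+\infty$. The other case follows by replacing $T(x)$ with $-T(-x)$. For $N=[\psi]$ we have
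$$(\ln|\psi|^2)'=\eta\,T\cdot N,\qquad N'=\xi\,T\wedge N+\eta\big(T-(T\cdot N)N\big).$$
By mollifying and normalizing $T$, choose a smooth unit field $S$ with bounded derivative and $|S-T|\le\tau\kappa^2/24$. Put $r=S\cdot N$ and $r_0=(1-\kappa^2/4)^{1/2}$. For large $\lambda\in\Sigma_\tau$,
$$r'\ge\eta(1-r^2)-\|S'\|_\infty-3|\lambda|\,\|S-T\|_\infty\ge\eta(r_0^2-r^2).$$

Suppose $r(x_0)>-r_0$ at some point. By comparison, $r>-r_0$ on $[x_0,\infty)$ and $\liminf_{x\to\infty}r\ge r_0$. Then $T\cdot N\ge\frac12$ for large $x$, so $\psi$ is unbounded. Hence a solution bounded at $+\infty$ has $r\le-r_0$ everywhere. This gives $|N+S|\le\kappa/\sqrt2$, and so $|N+T|\le\kappa$.

For existence, take solutions $\psi_j$ with $[\psi_j(j)]=-S(j)$ and $|\psi_j(0)|=1$. By the same comparison they satisfy $r\le-r_0$ on $(-\infty,j]$. A subsequence converges to a nonzero solution with $r\le-r_0$ on $\mathbb R$. The norm of this solution is decreasing, so it is bounded at $+\infty$. ∎

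**Proof of uniqueness.** Let $\gamma$ and $\tilde\gamma$ be admissible with the same initial curve. Fix $x_1\in\mathcal G\cap\tilde{\mathcal G}$, and fix a time $t_1$ at which (A1) holds for both solutions. Consider the entire function
$$E(\lambda)=Y(x_1,t_1;\lambda)\,\tilde Y(x_1,t_1;\lambda)^{-1}.$$
It satisfies $\det E=1$ and $E(\bar\lambda)^*=E(\lambda)^{-1}$. Hence $\|E(\bar\lambda)\|=\|E(\lambda)\|$, and $\|E\|=1$ on $\mathbb R$. We show that $E$ is constant.

Fix $\tau$ and let $\lambda\to\infty$ in $\Sigma_\tau$. By Lemma 10 at time $t_1$ and Lemma 9, the equation $(\mathrm L_0)$ has nonzero solutions $\varphi_\pm$ bounded at $\pm\infty$. This equation is the same for $\gamma$ and $\tilde\gamma$. Put $\psi_\pm=Y\varphi_\pm$ and $\tilde\psi_\pm=\tilde Y\varphi_\pm$. By Lemma 9 these are bounded at $\pm\infty$ at every time.

Lemma 10 now shows that $[\psi_\pm(x_1,t)]\to\mp T(x_1,t)$ for almost every $t$. Integrate (20) in time, and use $V\cdot T=0$ and dominated convergence. This gives
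$$\ln\frac{|\psi_\pm(x_1,t_1)|^2}{|\varphi_\pm(x_1)|^2}=\pm2\xi\eta\,t_1+o\big(\eta+|\xi|\eta\big).$$
The same formula holds for $\tilde\psi_\pm$.

At $(x_1,t_1)$ we have $E\tilde\psi_\pm=\psi_\pm$. The vectors $\tilde\psi_+$ and $\tilde\psi_-$ become orthogonal in the limit, because $[\tilde\psi_\pm]$ tend to antipodal points. Therefore
$$\ln\|E(\lambda)\|\le O(1)+o\big(\eta+|\xi|\eta\big)\qquad(\lambda\to\infty\text{ in }\Sigma_\tau).$$
For $0\le\eta\le\tau|\lambda|$, the bound (21) gives $\ln\|E\|\le C|\lambda|+2\tau t_0|\lambda|^2$. Since $\tau$ is arbitrary, we conclude that
$$\ln\|E(\lambda)\|=o(|\lambda|^2)\ \text{ uniformly in }\arg\lambda,\qquad\ln\|E(i\eta)\|=o(\eta)\ \text{ as }\eta\to+\infty .$$

We use the following form of the Phragmén–Lindelöf theorem [Ti, §§5.61–5.62]. If $f$ is holomorphic in a closed quadrant, bounded on its boundary, and $O(e^{\delta|\lambda|^2})$ for every $\delta>0$, then $f$ is bounded.

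For $h>0$, this applies to the entries of $e^{ih\lambda}E(\lambda)$ in both upper quadrants. So $e^{ih\lambda}E(\lambda)$ is bounded in the upper half-plane. Its norm there is then at most its supremum on $\mathbb R$, which is $1$. Letting $h\to0$ and using the symmetry, we get $\|E\|\le1$ on $\mathbb C$. By Liouville's theorem, $E\equiv E(0)=I$.

Thus $Y=\tilde Y$ at $(x_1,t_1)$ for all $\lambda$. Finally,
$$\partial_\lambda Y(x_1,t_1;0)=\int_0^{t_1}\hat V(x_1,t)\,dt=\hat\gamma(x_1,t_1)-\hat\gamma(x_1,0),$$
and likewise for $\tilde\gamma$. Hence $\gamma(x_1,t_1)=\tilde\gamma(x_1,t_1)$. Such points $(x_1,t_1)$ are dense, so $\gamma=\tilde\gamma$.

**Proof of non-existence.** Suppose $\gamma(\cdot,0)$ is even. Then $T(\cdot,0)$ is odd. If $\varphi(x)$ solves $(\mathrm L_0)$, so does $\varphi(-x)$, and the two agree at $x=0$. Hence every solution of $(\mathrm L_0)$ is even.

Take a time $t_1$ as in (A1), and take $\lambda=i\eta$ with $\eta$ large. As above, $(\mathrm L_0)$ has a nonzero solution bounded at $+\infty$. Being even, it is bounded on $\mathbb R$. By Lemma 9, $(\mathrm L_{t_1})$ has a nonzero solution $\psi$ bounded on $\mathbb R$. Lemma 10 with $\kappa=\frac12$ then gives both $|[\psi]+T|\le\frac12$ and $|[\psi]-T|\le\frac12$. This contradicts $|T|=1$. ∎

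## 7. Proof of Theorem 5

If $B^+\ne-B^-$, Theorem 2 provides a self-similar solution with initial curve $\gamma_*$. By Theorem 4 it is the only admissible one. If $B^+=-B^-$, then $\gamma_*$ is even, and Theorem 4 shows that there is no admissible solution. This proves part 1.

For parts 2 and 3 put
$$\gamma_r(x,t)=r^{-1}R(-a\ln r)\,\gamma(rx,r^2t),$$
and let $r\to0$ or $r\to\infty$, respectively. Each $\gamma_r$ solves (1). The curve $\gamma_*$ is invariant under this rescaling, so $\gamma_r(\cdot,0)\to\gamma_*$ locally uniformly. Moreover $\gamma_r$ is 1-Lipschitz in $x$, and
$$|\partial_x^2\gamma_r|\le C/\sqrt t,\qquad|\gamma_r(x,t)-\gamma_r(x,t')|\le2C\,|\sqrt t-\sqrt{t'}| .$$
By continuity, the first bound holds at every $t>0$.

By the Arzelà–Ascoli theorem, every sequence of the $\gamma_r$ has a subsequence that converges locally uniformly on $\mathbb R\times[0,\infty)$. For each $t>0$ the tangents converge locally uniformly in $x$. The second derivatives converge weak-$*$ in $L^\infty_{\rm loc}(\mathbb R\times(0,\infty))$. We can therefore pass to the limit in (1), and the limit is an admissible solution with initial curve $\gamma_*$.

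By part 1, $B^+\ne-B^-$ and the limit is the solution (2). The limit does not depend on the subsequence, so $\gamma_r(\cdot,1)\to G$ in $C^1_{\rm loc}$. Taking $r=\sqrt t$ finishes the proof. ∎
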